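\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath}

\newenvironment{proof}{{\noindent\bf Proof.}}{\hfill $\square$\medskip}
\newenvironment{NB}{{\noindent\bf Remark.}}{\medskip}

\newcommand\QQ{{\mathbb Q}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\Kron{\operatorname{Kron}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\tr{\operatorname{tr}}
\newcommand\slo{\operatorname{sl}}
\newcommand\g{{\mathfrak g}}
\newcommand\lf{{\mathfrak l}}
\newcommand\Face{{\mathcal F}}
\newcommand\Alg{{\mathcal A}}
\newcommand\Bi{{\mathcal B}}
\newcommand\Rad{{\mathcal R}}
\newcommand\Sg{{\mathcal S}}
\newcommand\longto{\longrightarrow}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}

\begin{document}
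\title{Deciding the linear inequalities\\ for nonzero Kronecker coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The triples of partitions of bounded lengths with a nonzero Kronecker coefficient generate a polyhedral cone. We give a randomized algorithm that decides exactly whether a given linear inequality holds on this cone. Its running time is polynomial in the lengths and in the absolute values of the integer coefficients. It applies to any number of partitions, and also to generalized Pauli constraints. We show that such a test cannot be replaced by looking at small cases: some false inequalities with polynomially bounded coefficients have only exponentially large counterexamples.

The algorithm rests on a structure theorem. For any representation of a product of general linear groups, the inequalities satisfied by the weights of the semi-invariants are in bijection with the dominant well covering rational one-parameter subgroups. The bijection is given by a Harder--Narasimhan filtration.
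\end{abstract}

\section{Introduction}

Let $[\lambda]$ be the irreducible representation of the symmetric group $S_d$ attached to a partition $\lambda$ of $d=|\lambda|$. The Kronecker coefficient of $k$ partitions of $d$ is
$$
g(\lambda^1,\dots,\lambda^k)=\dim\big([\lambda^1]\otimes\cdots\otimes[\lambda^k]\big)^{S_d},
$$
the classical case being $k=3$. Let $\Kron(e_1,\dots,e_k)$ be the set of tuples with a nonzero coefficient in which $\lambda^a$ has at most $e_a$ parts. This semigroup generates a polyhedral cone, the {\it Kronecker cone}, which also describes the spectra of the marginals of pure quantum states \cite{Kl,CHM}. An array of numbers $\tau=(\tau_{a,i})$ is called {\it valid} if
\begin{equation}\label{eq:valid}
\sum_{a,i}\tau_{a,i}\,\lambda^a_i\geq 0\qquad\mbox{for all }(\lambda^1,\dots,\lambda^k)\in\Kron(e_1,\dots,e_k).
\end{equation}

The oldest example is the Littlewood--Murnaghan inequality $\alpha_1+\beta_1\leq|\gamma|+\gamma_1$. Ressayre \cite{R:Horn} found valid inequalities that extend those of Weyl and Horn, and proved that they are essential. Morelli \cite{Mo} recently derived further ones from Horn's problem. The whole cone is described by general theory \cite{BS,Kl,R:GIT,VW}, but testing a proposed inequality against that description requires the list of facets. This list is long: for $\Kron(7,7,7)$ it has $64\,792$ elements up to symmetry \cite{BDR}.

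Our main result is that any inequality with moderate coefficients can be tested directly.

\begin{theo}\label{th:algo}
There is a randomized algorithm which takes $e_1,\dots,e_k$ and an integer array $\tau$ with $|\tau_{a,i}|\leq K$, runs in time polynomial in $e_1+\cdots+e_k$ and $K$, and has the following properties.
\begin{enumerate}
\item If $\tau$ is not valid, it rejects.
\item If $\tau$ is valid, it accepts with probability at least $1/2$. It then outputs a proof of validity that can be checked in deterministic polynomial time.
\end{enumerate}
The same holds for the inequalities satisfied by the partitions $\lambda$ such that $S^\lambda\CC^e$ occurs in the symmetric algebra of $\bigwedge^N\CC^e$ (the generalized Pauli constraints), in time polynomial in $e$ and $K$.
\end{theo}

\begin{NB}
The integers $k$ and $N$ are part of the input, so the underlying representation may have exponential dimension. On the other hand, the time is polynomial in $K$ and not in $\log K$. For this reason Theorem~\ref{th:algo} falls short of a polynomial time test for membership of a point in the Kronecker cone, a problem that lies in NP $\cap$ coNP by \cite{BCMW}.
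\end{NB}

The test of Theorem~\ref{th:algo} is exact, whereas the numerical algorithms for moment polytopes \cite{BFG,DSW} work up to an error $\varepsilon$, at a cost polynomial in $1/\varepsilon$. The next result shows that this difference matters, even for small coefficients.

\begin{theo}\label{th:late}
For any $r\geq 2$, there are integers $e,f$ with $e+f=3r+2$ and a linear form $\varphi$ with integer coefficients of size $O(r^4)$ such that
\begin{enumerate}
\item $\varphi(\alpha,\beta,\gamma)\geq-2^{1-r}|\gamma|$ on $\Kron(e,f,ef)$;
\item $\varphi$ takes a negative value on $\Kron(e,f,ef)$.
\end{enumerate}
Thus the inequality $\varphi\geq0$ is false, but holds whenever $|\gamma|<2^{r-1}$. In particular, all nonzero lattice points on some extremal ray of the Kronecker cone have $|\gamma|\geq 2^{r-1}$.
\end{theo}

Theorem~\ref{th:algo} comes from a normal form for valid inequalities. To state it, we need some notation. Let $G=\GL(E_1)\times\cdots\times\GL(E_m)$, where $E_a=\CC^{n_a}$, and let $V$ be a finite dimensional rational representation of $G$. A nonzero polynomial $f$ on $V$ is a semi-invariant of weight $\theta\in\ZZ^m$ if $f(gv)=\prod_a\det(g_a)^{\theta_a}f(v)$. These weights form a semigroup $\Sigma(G,V)$, and Kronecker semigroups are of this form (Lemma~\ref{lem:legs}). We call $z\in\QQ^m$ {\it valid} if $\langle z,\theta\rangle\geq0$ for all $\theta\in\Sigma(G,V)$.

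For $Z$ in the Lie algebra $\g$ of $G$, set $\tr Z=(\tr Z_1,\dots,\tr Z_m)$. A {\it rational one-parameter subgroup} is a diagonal element $x=(x_{a,i})$ of $\g$ with rational entries. It is {\it dominant} if $x_{a,1}\geq x_{a,2}\geq\cdots$ for each $a$. Its {\it polygons} are the functions
$$
p\longmapsto x_a[p]=x_{a,1}+\cdots+x_{a,p}.
$$
We write $x\preceq y$ if $\tr x=\tr y$ and $x_a[p]\leq y_a[p]$ for all $a$ and $p$. Let $V^x$ be the kernel of $x$ on $V$, and let $V^{x\geq0}$, $V^{x<0}$, etc.\ be the indicated sums of eigenspaces. Let $P(x)$ be the parabolic subgroup with Lie algebra $\g^{x\geq0}$, and consider
$$
\eta\,:\,G\times_{P(x)}V^{x\geq0}\longto V,\qquad [g:v]\longmapsto gv.
$$
Following \cite{R:GIT}, we say that $x$ is {\it covering} if $\eta$ is surjective. It is {\it well covering} if $\eta$ is birational and, for some $v\in V^x$, the map $\g^{x<0}\to V^{x<0}$, $Z\mapsto Zv$, is bijective.

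\begin{theo}\label{th:HN}
The map $x\mapsto\tr x$ is a bijection from the set of dominant well covering rational one-parameter subgroups onto the set of valid elements of $\QQ^m$. Its inverse $z\mapsto x(z)$ has the following properties.
\begin{enumerate}
\item If $y$ is dominant and covering, then $x(\tr y)\preceq y$.
\item Each function $z\mapsto x(z)_a[p]$ is the maximum of finitely many linear forms.
\item If $z\in\ZZ^m$, the polygons of $x(z)$ have integral vertices.
\end{enumerate}
\end{theo}

So each valid inequality, essential or not, is proved by exactly one dominant well covering $x$. This element also gives the dimension of the face
$$
\Face_z=\{\theta\in\QQ_{\geq0}\Sigma(G,V)\,:\,\langle z,\theta\rangle=0\}.
$$

\begin{theo}\label{th:face}
Let $z$ be valid. Set $x=x(z)$, $\lf=\g^x$ and $\lf_0=\lf\cap\ker\tr$. Then, for general $v\in V^x$,
$$
\dim\Face_z=\dim(\lf v)-\dim(\lf_0v).
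$$
For fixed $k$, one can therefore decide whether a valid inequality~\eqref{eq:valid} is essential, with bounded error probability and in time polynomial in $e_1+\cdots+e_k$ and $K$.
\end{theo}

\noindent{\bf Comparison with earlier work.}
Ressayre proved that the faces of a GIT cone meeting the ample cone come from well covering pairs \cite{R:GIT}; for the faces of cones attached to quivers, see \cite{DW:comb,R:quiver}. Theorem~\ref{th:HN} concerns individual inequalities rather than faces. Its uniqueness, convexity and integrality statements are what the algorithm needs.

The proof uses slopes with respect to a movable curve class (see \cite{GKP}) in an elementary equivariant form, together with the argument of Ramanan and Ramanathan \cite{RR}. The passage between functions on $V$ and on $V^x$ across the exceptional divisors of $\eta$ is close to the induction of Belkale and Kiers \cite{BK} and to the birationality test of \cite{BDR}. Doubling constructions gave exponential bounds for generators of invariant rings in \cite{DM} and for scaling of special tensors in \cite{FR}. Theorem~\ref{th:late} is an analogue for the Kronecker cone itself.

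\bigskip
Section~\ref{sec:sgrp} reduces our problem to semi-invariants, and Section~\ref{sec:flags} constructs the Harder--Narasimhan flag. Theorem~\ref{th:HN} is proved in Section~\ref{sec:HN}. In Section~\ref{sec:segment} we follow $x(z)$ along a segment that starts at a trivial inequality and ends at an integral one. This path bends only polynomially many times, and each bend can be computed. The last three sections prove Theorems~\ref{th:algo}, \ref{th:face} and~\ref{th:late}.

\section{Semigroups}\label{sec:sgrp}

\subsection{Conventions}\label{sec:conv}

Set $n=n_1+\cdots+n_m$ and $G'=\prod_a\SL(E_a)$. We identify $\ZZ^m$ with the character group of $G$. A function $f$ is a semi-invariant of weight $\chi$ for a subgroup $Q$ of $G$ if $f(qv)=\chi(q)f(v)$ for $q\in Q$. When we write $t^x\in G$, it is understood that $x$ has been multiplied by a common denominator of its entries.

If $x$ is covering then $\tr x$ is valid. Indeed, a semi-invariant $f$ of weight $\theta$ is nonzero at some $v\in V^{x\geq0}$, and $f(t^xv)=t^{\langle\tr x,\theta\rangle}f(v)$ has a limit at $t=0$. Since $\eta$ is proper, $x$ is covering as soon as
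\begin{equation}\label{eq:cert}
\g v+V^{x\geq0}=V\qquad\mbox{for some }v\in V^{x\geq0}.
\end{equation}

Assume that $\dim\g^{x<0}=\dim V^{x<0}$. For $v\in V^{x\geq0}$, let $J(v)$ be the determinant of the map $\g/\g^{x\geq0}\to V/V^{x\geq0}$, $Z\mapsto Zv$. The polynomial $J$ is $P(x)$-semi-invariant, and $\eta$ is \'etale at $[1:v]$ if and only if $J(v)\neq0$. Thus $x$ is well covering if and only if $\eta$ is birational and $J$ is nonzero on $V^x$. This property depends only on the {\it signs of $x$}, by which we mean its signs on the weights of $V$ and on the roots.

\subsection{Kronecker semigroups as semigroups of semi-invariants}\label{sec:legs}

Consider the representation
$$
V_0={\textstyle\bigwedge^{N_1}}\CC^{e_1}\otimes\cdots\otimes{\textstyle\bigwedge^{N_k}}\CC^{e_k},\qquad 1\leq N_a\leq e_a.
$$
Let $\Sg(V_0)$ be the set of tuples such that $\bigotimes_aS^{\lambda^a}\CC^{e_a}$ occurs in the symmetric algebra of $V_0$. When all the $N_a$ equal $1$, Schur--Weyl duality gives $\Sg(V_0)=\Kron(e_1,\dots,e_k)$. When $k=1$, we get the other semigroup of Theorem~\ref{th:algo}.

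As in \cite{DW:sat}, we attach a flag quiver to each factor. Set $E_{a,i}=\CC^i$ for $1\leq i\leq e_a$, identify $E_{a,e_a}$ with the space $\CC^{e_a}$ above, and put
\begin{equation}\label{eq:V}
G=\prod_{a,i}\GL(E_{a,i}),\qquad V=V_0\oplus\bigoplus_{a,\ i<e_a}\Hom(E_{a,i+1},E_{a,i}).
\end{equation}

\begin{lemma}\label{lem:legs}
The formula $\theta_{a,i}=\lambda^a_i-\lambda^a_{i+1}$, where $\lambda^a_{e_a+1}=0$, identifies $\Sg(V_0)$ with $\Sigma(G,V)$. Hence $\tau$ is nonnegative on $\Sg(V_0)$ if and only if the vector $z_{a,i}=\tau_{a,1}+\cdots+\tau_{a,i}$ is valid.
\end{lemma}

\begin{proof}
Omit the index $a$. By Cauchy's formula, $\CC[\Hom(E_{i+1},E_i)]$ is the sum of the modules $S^{\mu^i}E_{i+1}\otimes(S^{\mu^i}E_i)^*$, where $\mu^i$ has at most $i$ parts. Set $\mu^0=0$ and $\mu^e=\lambda$, where $(S^\lambda E_e)^*$ comes from a summand of $\CC[V_0]$. The group $\GL(E_i)$ acts on $S^{\mu^{i-1}}E_i\otimes(S^{\mu^i}E_i)^*$. This module contains a semi-invariant of weight $\theta_i$ if and only if $\mu^i=\mu^{i-1}+\theta_i(1^i)$. These equations have a solution exactly when $\theta_i=\lambda_i-\lambda_{i+1}$ for all $i$.
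\end{proof}

\section{Equivariant flags}\label{sec:flags}

In Sections~\ref{sec:flags} to \ref{sec:segment}, the pair $(G,V)$ is as in Theorem~\ref{th:HN}.

\subsection{Degrees}

An {\it equivariant subspace} of $E_a$ of dimension $p$ is a $G$-equivariant rational map $F$ from $V$ to the Grassmannian of $p$-dimensional subspaces of $E_a$. Sums and intersections are taken at the generic point. We represent $F$ by a polynomial map $\Phi_F:V\to\bigwedge^pE_a$ with coprime coordinates. It is unique up to a scalar, and $F$ is regular at $v$ if and only if $\Phi_F(v)\neq0$. By uniqueness, there is a character $\theta_F$ of $G$ such that
\begin{equation}\label{eq:Phi}
\Phi_F(gv)=\theta_F(g)\,g\,\Phi_F(v).
\end{equation}
For $z\in\CC^m$, define
$$
\deg_zF=-\langle z,\theta_F\rangle.
$$
For example, $\deg_z0=0$ and $\deg_zE_a=z_a$. All degrees are integers when $z\in\ZZ^m$.

\begin{lemma}\label{lem:deg}
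Let $F$ be an equivariant subspace of $E_a$ of dimension $p$.
\begin{enumerate}
\item If $v\in V^{x\geq0}$, then $\Phi_F(v)$ only has components of $x$-weight at least $\deg_{\tr x}F$. In particular, if $x$ is dominant and covering then $\deg_{\tr x}F\leq x_a[p]$.
\item If $Z\in\g$ satisfies $Zv=0$ and $F$ is regular at $v$, then $Z$ preserves $F(v)$ and $\tr(Z|_{F(v)})=\deg_{\tr Z}F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $\Phi_F(t^xv)=t^{-\deg_{\tr x}F}\,t^x\Phi_F(v)$ has a limit at $t=0$. If $x$ is covering, we can choose $v$ with $\Phi_F(v)\neq0$. If $x$ is dominant, its largest weight on $\bigwedge^pE_a$ is $x_a[p]$. This proves the first assertion. For the second one, differentiate \eqref{eq:Phi} in the direction $Z$.
\end{proof}

\begin{lemma}\label{lem:super}
Let $z$ be valid. Then $\deg_z$ is bounded above, and
$$
\deg_z(F\cap F')+\deg_z(F+F')\geq\deg_zF+\deg_zF'.
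$$
\end{lemma}

\begin{proof}
The $G'$-equivariant polynomial maps $V\to\bigwedge^pE_a$ form a finitely generated $\ZZ^m$-graded module over $\CC[V]^{G'}$. So the $\theta_F$ lie in finitely many translates of $\Sigma(G,V)$, which gives the bound.

Let $p,p',r$ be the dimensions of $F,F',F\cap F'$. Comultiplication on the first factor, followed by the wedge product, gives an equivariant linear map
$$
{\textstyle\bigwedge^p}E_a\otimes{\textstyle\bigwedge^{p'}}E_a\longto{\textstyle\bigwedge^r}E_a\otimes{\textstyle\bigwedge^{p+p'-r}}E_a.
$$
In a basis adapted to $F$ and $F'$, one sees that it sends $\Phi_F\otimes\Phi_{F'}$ to $f\cdot\Phi_{F\cap F'}\otimes\Phi_{F+F'}$ for a nonzero rational function $f$. By Gauss's lemma $f$ is a polynomial. It is a semi-invariant of weight $\theta_F+\theta_{F'}-\theta_{F\cap F'}-\theta_{F+F'}$, and $z$ is nonnegative on this weight.
\end{proof}

\subsection{Functions on the fiber of a flag}

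An {\it equivariant flag} $\phi$ consists of a chain of equivariant subspaces from $0$ to $E_a$ for each $a$. Equivalently, it is an equivariant rational map $V\dashrightarrow G/Q$, where $Q$ is a group of block upper triangular matrices. Its {\it slope} $\slo_\phi(z)$ is the diagonal element of $\g$ whose polygons interpolate linearly the points $(\dim F,\deg_zF)$, for $F$ in $\phi$. It is scalar on each block of $Q$, has trace $z$, and is linear in $z$.

Let $V^\phi$ be the $G$-stable open set where $\phi$ is regular. Its complement has codimension at least two. Let $Y\subset V^\phi$ be the fiber over the base point of $G/Q$. Then $V^\phi\simeq G\times_QY$, so $Y$ is smooth and irreducible.

Call a member $F$ of $\phi$ {\it proper} if it is neither $0$ nor $E_a$. On $Y$, the map $\Phi_F$ is the wedge of the first $\dim F$ basis vectors multiplied by a nowhere vanishing function $u_F$. By \eqref{eq:Phi}, $u_F$ is a $Q$-semi-invariant of weight $\theta_F+\varpi_F$, where $\varpi_F$ is the determinant on the span of these basis vectors. This weight vanishes on $\slo_\phi(z)$ for every $z$.

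\begin{lemma}\label{lem:fiber}
Let $f$ be a nonzero regular $Q$-semi-invariant on $Y$, of weight $\chi$. Then
$$
f=\tilde f|_Y\cdot\prod_{F\ \rm proper}u_F^{k_F},
$$
where $\tilde f$ is a semi-invariant of $G$ on $V$ and the integers $k_F$ depend only on the restriction of $\chi$ to the diagonal torus of $G'$. The weight $\theta$ of $\tilde f$ satisfies $\langle\slo_\phi(z),\chi\rangle=\langle z,\theta\rangle$ for all $z$. In particular, $\langle\slo_\phi(z),\chi\rangle\geq0$ if $z$ is valid.
\end{lemma}

\begin{proof}
The $\varpi_F$ form a basis of the characters of $Q$ modulo those of $G$, and they remain independent on the diagonal torus of $G'$. So there are unique integers $k_F$, depending on $\chi$ as stated, such that the weight $\theta$ of $f'=f\prod u_F^{-k_F}$ is a character of $G$. The formula $\tilde f(gy)=\theta(g)f'(y)$ defines a regular function on $V^\phi\simeq G\times_QY$. It extends to $V$ by normality.
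\end{proof}

\subsection{The Harder--Narasimhan flag}

Let $z$ be valid. For each $a$, consider the upper concave hull of the points $(\dim F,\deg_zF)$, where $F$ runs over the equivariant subspaces of $E_a$. The degrees are bounded above and have bounded denominators, so each vertex of the hull is attained.

The subspaces attaining the vertices form a chain. Indeed, set $h_c=\deg_z-c\dim$, and let $F$ and $F'$ maximize $h_c$ and $h_{c'}$ respectively, with $c>c'$. By Lemma~\ref{lem:super},
$$
h_c(F\cap F')+h_{c'}(F+F')\geq h_c(F)+h_{c'}(F')+(c-c')\big(\dim F-\dim(F\cap F')\big),
$$
whence $F\subset F'$. We call the resulting equivariant flag $\phi_z$ the {\it Harder--Narasimhan flag} of $z$, and we set
$$
x(z)=\slo_{\phi_z}(z).
$$
This element is dominant, and its polygons are the above hulls. The flag $\phi_z$ takes values in $G/P(x(z))$. By construction,
\begin{equation}\label{eq:max}
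\slo_\phi(z)\preceq x(z)\qquad\mbox{for every equivariant flag }\phi.
\end{equation}

\section{Proof of Theorem~\ref{th:HN}}\label{sec:HN}

We use the Kirwan--Ness stratification (see \cite[\S\S12--13]{Ki} and \cite{Ne}) in the following form. Let $S$ be a product of special linear groups and $M$ an $S$-module, and identify rational one-parameter subgroups with rational characters by the standard scalar product. Then $\PP(M)$ is a finite disjoint union of $S$-stable locally closed strata, indexed by dominant rational one-parameter subgroups $\beta$ of $S$. The stratum $\beta$ has an equivariant morphism to $S/P_S(\beta)$. The fiber over the base point consists of the $[u]$ such that
\begin{itemize}
\item $u\in M^{\beta\geq|\beta|^2}$, and
\item $f(u_\beta)\neq0$ for some homogeneous polynomial $f$ of degree $d>0$ on $M^{\beta=|\beta|^2}$ which is a semi-invariant of weight $d\beta$ for the centralizer $S^\beta$.
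\end{itemize}
Here $u_\beta$ is the component of $u$ in $M^{\beta=|\beta|^2}$. The semistable points form the stratum $\beta=0$.

Let $z$ be valid, and set $\phi=\phi_z$, $x=x(z)$, $P=P(x)$ and $W=V^{x\geq0}$. Let $L$ be the centralizer of $x$ in $G$, and $Y$ the fiber of $\phi$.

\bigskip\noindent{\bf The element $x(z)$ is covering.}
Since $GY$ is dense, it suffices to prove that $Y\subset W$. Otherwise, let $c<0$ be the smallest number such that the component $y_c\in M:=V^{x=c}$ is nonzero for some $y\in Y$. The map $y\mapsto y_c$ on $Y$ is equivariant for $P\to L$.

Apply the stratification to $S=[L,L]$. For general $y\in Y$, the point $[y_c]$ lies in a fixed stratum $\beta$. The center of $L$ preserves the fiber described above. We thus obtain a $P$-equivariant rational map $Y\dashrightarrow P/Q$, where $Q\subset P$ is the inverse image of $P_L(\beta)$. It induces an equivariant flag $\phi':V\dashrightarrow G/Q$ refining $\phi$.

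The fiber $Y'$ of $\phi'$ is irreducible, and its general point $y$ belongs to the $Q$-module $V^{x>c}\oplus M^{\beta\geq|\beta|^2}$. So all of $Y'$ lies in this module. Choose $f$ as above with $f((y_c)_\beta)\neq0$; we may take it to be an eigenvector of the center of $L$. It defines a nonzero regular $Q$-semi-invariant on $Y'$, of weight $\chi$ say.

Write $\slo_{\phi'}(z)=x+\xi$. Then $\xi$ has trace zero on each block of $L$, and its partial sums are nonpositive by \eqref{eq:max}. As $\beta$ is nonincreasing on each block, summation by parts gives $(\xi,\beta)\leq0$. Therefore
$$
\langle\slo_{\phi'}(z),\chi\rangle=dc+d\,(\xi,\beta)<0,
$$
which contradicts Lemma~\ref{lem:fiber}.

\bigskip\noindent{\bf The element $x(z)$ is well covering.}
Let $v\in W\cap V^\phi$, and let $F\subset E_a$ be a proper member of $\phi$, of dimension $p$. Then $\deg_zF=x_a[p]$ and $x_{a,p}>x_{a,p+1}$. By Lemma~\ref{lem:deg}, $F(v)$ is spanned by the first $p$ basis vectors. Hence $Y=W\cap V^\phi$, and $\eta$ is an isomorphism over $V^\phi$.

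It follows that $J$ does not vanish on $Y$. Lemma~\ref{lem:fiber}, applied to $J$ and to $1/J$, shows that the weight of $J$ vanishes on $x$. So $J(v)=J(\lim_{t\to0}t^xv)$ on $W$, and $J$ is nonzero on $V^x$.

\bigskip\noindent{\bf Conclusion.}
Assertion 1 of the theorem follows from the first part of Lemma~\ref{lem:deg}, and assertion 3 from the integrality of degrees.

Let now $y$ be any dominant well covering element, and $z=\tr y$. The inverse of $\eta$ defines an equivariant flag $\psi:V\dashrightarrow G/P(y)$. By Zariski's main theorem, $\eta$ is an open immersion on its \'etale locus. Hence
\begin{equation}\label{eq:regular}
\psi\mbox{ is regular and equal to the base point at each }v\in V^{y\geq0}\mbox{ with }J(v)\neq0.
\end{equation}
Choose such a $v$ in $V^y$. The second part of Lemma~\ref{lem:deg}, with $Z=y$, gives $\slo_\psi(z)=y$. So $y\preceq x(z)$ by \eqref{eq:max}, and $y=x(z)$ by assertion~1. This proves the bijection.

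Finally, $\phi_z$ is given by the inverse of $\eta$, so it depends only on the signs of $x(z)$. There are therefore finitely many Harder--Narasimhan flags $\phi$. By \eqref{eq:max}, $x(z)_a[p]$ is the maximum of the corresponding linear forms $\slo_\phi(z)_a[p]$.
\hfill$\square$

\section{Following a segment}\label{sec:segment}

In this section, we assume that there is a central integral $x_0$ such that $V=V^{x_0>0}$, and we set $z_0=\tr x_0$. We fix a valid $z\in\ZZ^m$ and an integer $K\geq1$ that bounds the absolute values of the entries of $x(z)$. Set
$$
z_t=(1-t)z_0+tz\qquad(0\leq t\leq1).
$$
We use Theorem~\ref{th:HN} at rational $t$, and extend $t\mapsto x(z_t)$ to a continuous piecewise affine path. A nonconstant semi-invariant of weight $\theta$ has $\langle z_0,\theta\rangle>0$. Hence
\begin{equation}\label{eq:strict}
\mbox{for }t<1,\mbox{ a semi-invariant with }\langle z_t,\theta\rangle=0\mbox{ is constant.}
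\end{equation}

\subsection{The number of bends}

A {\it bend} is a value $t\in(0,1)$ near which the path is not affine. The {\it target} of an affine piece is the value at $t=1$ of its affine extension. Central elements close to $x_0$ are well covering, so the first target is the central element $q^0$ of trace $z$.

\begin{prop}\label{prop:bends}
There are at most $4n^2K$ bends. The entries of every target have absolute value at most $2nK$.
\end{prop}

\begin{proof}
Each piece contains an open interval on which the Harder--Narasimhan flag is a fixed flag $\phi$. Its target is then $q=\slo_\phi(z)$, whose polygons have integral vertices. It follows that $\sigma(q)=\sum_{a,p}q_a[p]$ belongs to $\frac12\ZZ$.

The functions $t\mapsto x(z_t)_a[p]$ are convex. So $q_a[p]$ does not decrease from one piece to the next, and
$$
-nK\leq q^0_a[p]\leq q_a[p]\leq x(z)_a[p]\leq nK.
$$
This bounds the entries. Two consecutive pieces have different targets, so $\sigma$ increases by at least $\frac12$ at each bend. Its total increase is at most $2n^2K$.
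\end{proof}

\subsection{Crossing a bend}

Fix a rational $t\in[0,1)$ and set $x=x(z_t)$. Let $L$ be the centralizer of $x$ and $L_0=L\cap G'$, with Lie algebras $\lf$ and $\lf_0$. The group $L$ is the product of the groups $\GL(M)$, where $M$ runs over the {\it blocks}, that is, the eigenspaces of $x$ in the spaces $E_a$.

\begin{lemma}\label{lem:pv}
The group $L_0$ has a dense orbit in $V^x$. The stabilizer $L_v$ of a point $v$ of this orbit is connected. Moreover, $\dim V^{x\leq0}\leq n^2$.
\end{lemma}

\begin{proof}
Let $Y$ be the fiber of $\phi_{z_t}$; it is open in $V^{x\geq0}$. An $L$-semi-invariant $f$ on $V^x$ pulls back to a $P(x)$-semi-invariant on $V^{x\geq0}$ whose weight vanishes on $x$. By Lemma~\ref{lem:fiber} and \eqref{eq:strict},
\begin{equation}\label{eq:monomial}
f=c\prod u_F^{k_F}\quad\mbox{on }Y,
\end{equation}
where $c\in\CC^*$ and the exponents are determined by the weight of $f$ for $L_0$. Since $L$ is the product of $L_0$ and the center of $G$, the $L_0$-semi-invariants of a given weight are spanned by $L$-semi-invariants. They are therefore all proportional. An invariant rational function of the connected group $L_0$ is a quotient of two semi-invariants of the same weight, so it is constant. By Rosenlicht's theorem, $L_0$ has a dense orbit. Together with $\dim V^{x<0}=\dim\g^{x<0}$, this gives $\dim V^{x\leq0}\leq\dim\g\leq n^2$.

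Let $O=Lv$. As $J$ is a semi-invariant which is nonzero on $V^x$ and depends only on the component in $V^x$, we have $O\times V^{x>0}\subset Y$ by \eqref{eq:regular}. A divisor of $V^x$ disjoint from $O$ is defined by a semi-invariant, and by \eqref{eq:monomial} this semi-invariant does not vanish on $Y$. Hence the complement of $O\times V^{x>0}$ in $Y$ has codimension at least two. So does the complement of $V'=G\cdot(O\times V^{x>0})$ in $V$, and $V'$ is simply connected.

Let $H$ be the semidirect product of $L_v$ and the unipotent radical of $P(x)$. Then $V'\simeq G\times_H(v+V^{x>0})$ is a bundle over $G/H$ with contractible fibers. So $G/H$ is simply connected, and $H$ is connected.
\end{proof}

\begin{prop}\label{prop:cross}
Assume that $0<t<1$, and let $q$ be the target just after $t$. Let $v\in V^x$ satisfy $\lf_0v=V^x$, and let $\lf_v$ be its stabilizer in $\lf$. There exists $Z\in\lf_v$ with $\tr Z=z$. For any such $Z$ and any block $M$, the following assertions hold.
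\begin{enumerate}
\item For each $\lf_v$-stable subspace $N\subset M$, the number $\tr(Z|_N)$ is an integer of absolute value at most $2n^2K$.
\item The polygon of $q|_M$ is the upper concave hull of the points $(\dim N,\tr(Z|_N))$, for these subspaces $N$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $Z'\in\lf_0$ with $Z'v=q^0v$. Then $Z=q^0-Z'$ lies in $\lf_v$ and has trace $z$.

For small $\epsilon>0$, the element $x^+=x+\epsilon(q-x)$ lies on the path. It is dominant and well covering, and
$$
V^{x^+\geq0}=(V^x)^{q\geq0}\oplus V^{x>0},\qquad V^{x^+}=(V^x)^q,
$$
with similar formulas for $\g$. The map $\eta$ for $x^+$ factors as
$$
G\times_{P(x^+)}V^{x^+\geq0}\longto G\times_{P(x)}V^{x\geq0}\longto V.
$$
The first arrow is thus birational. Over the base point of $G/P(x)$, it is the product of $L\times_{P_L(q)}(V^x)^{q\geq0}\to V^x$ with the identity of $V^{x>0}$. So this last map is birational too. Moreover, at a general point of $V^{x^+}$, the bijection $\g^{x^+<0}\to V^{x^+<0}$ respects the grading by $x$. Its part of degree zero is a bijection $\lf^{q<0}\to(V^x)^{q<0}$. Therefore $q$ is dominant and well covering for the pair $(L,V^x)$.

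Let $\zeta$ be the vector of the traces of $q$ on the blocks. The factorization shows that the flag attached to $x^+$ refines $\phi=\phi_{z_t}$. So $\zeta$ is the vector of block traces of $\slo_\phi(z)$, and it is integral. By \eqref{eq:regular} and Lemma~\ref{lem:deg}, the block traces of $Z$ are also given by $\zeta$.

We now apply Sections~\ref{sec:flags} and \ref{sec:HN} to $(L,V^x)$. They show that the polygon of $q|_M$ is the hull of the points $(\dim F,\deg_\zeta F)$, where $F$ runs over the $L$-equivariant subspaces of $M$. The orbit $Lv$ is dense and $L_v$ is connected. Hence $F\mapsto F(v)$ is a bijection onto the $\lf_v$-stable subspaces of $M$. By Lemma~\ref{lem:deg}, $\deg_\zeta F=\tr(Z|_{F(v)})$. This proves the second assertion and the integrality. With Proposition~\ref{prop:bends}, it also gives $\tr(Z|_N)\leq2n^2K$.

Let $q^-$ be the target just before $t$. The same argument, applied to $x-\epsilon(q^--x)$, shows that $-q^-$ is dominant and well covering for $(L,V^x)$, with block traces $-\zeta$. Hence $-\tr(Z|_N)\leq2n^2K$.
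\end{proof}

\subsection{The polygon of a module}

The hull in Proposition~\ref{prop:cross} can be computed using noncommutative rank. By \cite{GGOW,IQS}, given rational matrices spanning a space $\Bi\subset\Hom(\CC^i,\CC^j)$, the number
\begin{equation}\label{eq:nc}
\max_{U\subset\CC^i}\ \big(\dim U-\dim\Bi U\big)
\end{equation}
can be computed in deterministic polynomial time. Reductions of stability problems for quivers to \eqref{eq:nc} appear in \cite{Hu,Ch}. We need the following variant.

\begin{lemma}\label{lem:nc}
Let $Z,Z_1,\dots,Z_l$ be rational matrices acting on $M=\CC^d$. Assume that $\tr(Z|_N)$ is an integer of absolute value at most $B$ for each subspace $N$ stable under all of them. Then the upper concave hull of the points $(\dim N,\tr(Z|_N))$ can be computed in time polynomial in $B$ and in the size of the input.
\end{lemma}

\begin{proof}
Let $\Alg$ be the unital algebra generated by the matrices. Its radical $\Rad$ is the kernel of the trace form. By linear algebra, find a rational $D\in\Alg$ such that $[D,\Alg]\subset\Rad$ and $D-Z\in[\Alg,\Alg]+\Rad$. It exists because $\Alg/\Rad$ is a product of matrix algebras. On each composition factor $S$ of $M$, it acts as the rational scalar $\tr(Z|_S)/\dim S$, of absolute value at most $2B$. Let $M_\mu$ be the generalized eigenspaces of $D$, with projections $\pi_\mu\in\Alg$. For each submodule $N$,
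$$
\tr(Z|_N)=\sum_\mu\mu\dim(\pi_\mu N).
$$

The slopes of the hull are among the fractions $c=i/j$ with $|i|\leq2B$ and $1\leq j\leq d$. So it suffices to compute, for each such $c$, the number $h(c)=\max_N(\tr(Z|_N)-c\dim N)\in\frac1j\ZZ$. We have
\begin{equation}\label{eq:hc}
h(c)=\max_{(U_\mu)}\ \sum_{\mu>c}(\mu-c)\dim U_\mu-\sum_{\nu<c}(c-\nu)\dim\sum_{\mu>c}\pi_\nu\Alg U_\mu,
\end{equation}
the maximum being over all subspaces $U_\mu\subset M_\mu$ for $\mu>c$. Indeed, one inequality follows by taking $U_\mu=\pi_\mu N$, and the other by taking $N=\sum\Alg U_\mu$.

For $\mu\neq c$, put $a_\mu=\lceil4d^2|\mu-c|\rceil$. Replacing each $|\mu-c|$ by $a_\mu/4d^2$ changes \eqref{eq:hc} by at most $1/4d$, so $h(c)$ can be recovered by rounding. Consider the space of maps
$$
\Bi=\bigoplus_{\nu<c<\mu}\pi_\nu\Alg\pi_\mu\otimes\Hom(\CC^{a_\mu},\CC^{a_\nu})
$$
from $\bigoplus_{\mu>c}M_\mu\otimes\CC^{a_\mu}$ to $\bigoplus_{\nu<c}M_\nu\otimes\CC^{a_\nu}$. It is stable under right multiplication by $\prod_\mu\End(\CC^{a_\mu})$. So the maximum \eqref{eq:nc} is attained at a subspace of the form $\bigoplus U_\mu\otimes\CC^{a_\mu}$, and it equals $4d^2$ times the modified value of \eqref{eq:hc}.
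\end{proof}

\section{Proof of Theorem~\ref{th:algo}}\label{sec:algo}

Let $(G,V)$ be the pair \eqref{eq:V}, and let $z$ correspond to $\tau$ by Lemma~\ref{lem:legs}. Here $n=\sum_ae_a(e_a+1)/2$. Let $x_0$ act on $E_{a,i}$ as the scalar $e_a-i+1$; then $V=V^{x_0>0}$. We may assume that $K\geq1$.

\begin{lemma}\label{lem:bound}
If $z$ is valid, the entries of $x(z)$ have absolute value at most $K$.
\end{lemma}

\begin{proof}
Omit the index $a$ and fix $i$. For $0\leq j\leq i$, let $N_j$ be the kernel of the composite map $E_i\to E_j$, where $E_0=0$. This map is surjective outside a subset of $V$ of codimension at least two. So $\Phi_{N_j}$ is given by its maximal minors, and $\deg_zN_j=z_i-z_j$.

Let $F$ be an equivariant subspace of $E_i$. There are $\dim F$ indices $j$ such that $F\cap N_{j-1}\neq F\cap N_j$. For each of them $(F\cap N_{j-1})+N_j=N_{j-1}$, and Lemma~\ref{lem:super} gives
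$$
\deg_z(F\cap N_{j-1})-\deg_z(F\cap N_j)\leq\deg_zN_{j-1}-\deg_zN_j=\tau_j.
$$
Hence $\deg_zF$ is at most the sum of the $\dim F$ largest numbers among $\tau_1,\dots,\tau_i$. The entries of $x(z)$ on $E_i$ are therefore majorized by $(\tau_1,\dots,\tau_i)$.
\end{proof}

\noindent{\bf The algorithm.}
Start with $t=0$, $x=x_0$ and $q=q^0$, and repeat the following steps.
\begin{enumerate}
\item Consider the line $y(s)=x+\frac{s-t}{1-t}(q-x)$. Among the weights of $V$ and the roots, discard those that vanish on the whole line. Let $t'$ be the smallest $s\in(t,1]$ at which a remaining one vanishes, with $t'=1$ if there is none.
\item If $t'=1$, pick a random $v\in V^{(x+q)/2}$ and stop. Accept if $q$ is dominant, $\tr q=z$, $v\in V^q$ and $\g v+V^{q\geq0}=V$. Otherwise reject.
\item If $t'<1$, replace $(t,x)$ by $(t',y(t'))$. Pick a random $v\in V^x$ and reject unless $\lf_0v=V^x$. Compute $\lf_v$ and a rational $Z\in\lf_v$ of trace $z$. Compute the new target $q$, block by block, using Proposition~\ref{prop:cross} and Lemma~\ref{lem:nc}.
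\end{enumerate}
The coordinates of the random vectors are independent and uniform in $\{1,\dots,R\}$, where $R$ is the least power of two exceeding $2n^2(4n^2K+1)$. The algorithm also rejects if an operation is undefined, or if it exceeds the polynomial time bound obtained below for valid inputs.

If the algorithm accepts, $q$ is covering by \eqref{eq:cert}, so $z$ is valid. The pair $(q,v)$ is the announced proof. From now on, assume that $z$ is valid. By Lemma~\ref{lem:bound}, Section~\ref{sec:segment} applies.

\bigskip\noindent{\bf The algorithm follows the path.}
Suppose that $x=x(z_t)$ and that $q$ is the target just after $t$, as is true at the start. The signs of $y(s)$ are constant on $(t,t')$, so $y(s)$ remains dominant and well covering there. By Theorem~\ref{th:HN} and continuity, $y(s)=x(z_s)$ on $[t,t']$.

If $t'<1$, then $t'$ is a bend. Otherwise $y(s)$ would be dominant and well covering on both sides of $t'$. By dominance, a root vanishing at $t'$ would vanish on the whole line. Then $\dim V^{y(s)<0}=\dim\g^{y(s)<0}$ would be constant near $t'$, and no weight could cross zero at $t'$. This contradicts the definition of $t'$.

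By Proposition~\ref{prop:bends}, Step 3 is therefore run at most $4n^2K$ times. By Proposition~\ref{prop:cross}, it finds the correct target whenever its rank test succeeds. By Lemma~\ref{lem:pv}, this test succeeds outside the zeros of a nonzero polynomial in $v$ of degree at most $n^2$.

In Step 2 we have $q=x(z)$, and $x'=(x+q)/2$ is well covering. Moreover $V^{x'}\subset V^q$ and $V^{q<0}\subset V^{x'<0}$. So the final test succeeds if the determinant $J$ attached to $x'$, of degree at most $n^2$, is nonzero at $v$. By the Schwartz--Zippel lemma, all the tests succeed with probability at least $1/2$.

\bigskip\noindent{\bf Running time.}
We first bound the size of the numbers. Let $t$ be a bend and $x=x(z_t)$. Consider the linear system in $(y,s)$, with $y$ diagonal, which says that $\tr y=z_s$ and that the weights and roots vanishing on $x$ vanish on $y$. A rational solution close to $(x,t)$ has the signs of $x$, so it satisfies $y=x(z_s)$. A line of solutions would make the path affine near $t$. Hence $(x,t)$ is the only solution, and it has polynomial bit size by Cramer's rule.

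It remains to avoid listing all the weights of $V$. Each summand in \eqref{eq:V} is irreducible, and its standard basis consists of weight vectors of distinct weights. The elementary matrices of $\g$ act on this basis with coefficients $0$ and $\pm1$. Each weight of a summand, except the lowest one, is obtained from another of its weights by adding a simple root. For dominant $x$, we can thus list the basis of $V^{x\leq0}$, or of $V^{x<0}$, by going up from the lowest weights, at a polynomial cost per element. For $x=x(z_t)$ with $t<1$, these lists have at most $n^2$ elements by Lemma~\ref{lem:pv}. Steps 2 and 3 only involve these coordinates.

In Step 1, it suffices to test the roots, the lowest weights, the weights of $V^{x\leq0}$, and the weights obtained from the latter by adding a simple root. Indeed, suppose that a weight $\chi$ with $\langle x,\chi\rangle>0$ vanishes at $t'$. Going down from $\chi$ by simple roots, we meet a tested weight $\chi'$ with $\langle x,\chi'\rangle>0$. Since $y(t')$ is dominant, $\langle y(t'),\chi'\rangle\leq0$. So $\chi'$ also vanishes at $t'$.

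Finally, Lemma~\ref{lem:nc} is applied with $B=2n^2K$. The total time is polynomial in $n$ and $K$.
\hfill$\square$

\section{Proof of Theorem~\ref{th:face}}

Let $L$ be the centralizer of $x$. We claim that $\tr(\lf_v)$ is the orthogonal of $\Face_z$ in $\CC^m$, for general $v\in V^x$.

Let $f$ be a semi-invariant whose weight $\theta$ lies in $\Face_z$. It is nonzero on $V^{x\geq0}$ and invariant under $t^x$, so it is nonzero on $V^x$. If $f(v)\neq0$ and $Zv=0$, then $\langle\tr Z,\theta\rangle=0$. Finitely many such weights span $\Face_z$, which proves one inclusion.

Conversely, let $z'\in\QQ^m$ be orthogonal to $\Face_z$, and set $y=\slo_{\phi_z}(z')$. Let $f$ be an $L$-semi-invariant on $V^x$, of weight $\chi$. Apply Lemma~\ref{lem:fiber} to its pullback to the fiber of $\phi_z$. The resulting weight $\theta$ satisfies $\langle z,\theta\rangle=\langle x,\chi\rangle=0$. Hence $\theta\in\Face_z$ and $\langle y,\chi\rangle=\langle z',\theta\rangle=0$. So $y$ annihilates the ring $\CC[V^x]^{[L,L]}$. As $[L,L]$ is semisimple, the fraction field of this ring is the field of its rational invariants. By Rosenlicht's theorem, $yv\in[\lf,\lf]v$ for general $v$. Thus $z'\in\tr(\lf_v)$, and the claim is proved.

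The formula follows, since $\dim\tr(\lf_v)=m-\dim(\lf v)+\dim(\lf_0v)$.

For $\Kron(e_1,\dots,e_k)$ with $k$ fixed, $V$ has polynomial dimension. An accepting run of the algorithm of Section~\ref{sec:algo} outputs $x(z)$. The two ranks are then computed at a random point of $V^x$. The same formula with $z=0$ gives the dimension of the cone, and the inequality is essential if and only if $\Face_z$ has codimension one.
\hfill$\square$

\section{Proof of Theorem~\ref{th:late}}

We use the following result of \cite{Kl,CHM}. A triple of partitions $(\alpha,\beta,\gamma)$ has a positive multiple in $\Kron(e,f,ef)$ if and only if there is a positive semidefinite operator $\rho$ on $\CC^e\otimes\CC^f$ with spectrum $\gamma$ whose partial traces have spectra $\alpha$ and $\beta$.

\bigskip\noindent{\bf The form $\varphi$.}
Consider Hermitian spaces $A_0,\dots,A_{r+1}$, where $A_0$ and $A_{r+1}$ have dimension $1$ and the others have dimension $3$. Let $\CC^e$ be the sum of those of even index and $\CC^f$ the sum of those of odd index. Set $w_i=-(r+1)i$ for even $i$ and $w_j=-j$ for odd $j$. The blocks $A_i\otimes A_j$ of $\CC^e\otimes\CC^f$ have distinct values of $w_i+w_j$, and we order them by decreasing value.

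Cut $\alpha$ into consecutive blocks $\lambda^0,\lambda^2,\dots$, and $\beta$ into consecutive blocks $\lambda^1,\lambda^3,\dots$, where $\lambda^k$ has $\dim A_k$ entries. Likewise, cut $\gamma$ into blocks $\gamma^{i,j}=\gamma^{j,i}$. Set
$$
\delta_k=|\lambda^k|-\sum_j|\gamma^{k,j}|\quad(0\leq k\leq r+1),\qquad d_k=\gamma^{k,k+1}_2-\gamma^{k,k+1}_3\quad(0\leq k<r).
$$
Let $\Delta$ be the sum of all the differences between consecutive entries of one block of $\alpha$, $\beta$ or $\gamma$, leaving out the $d_k$ and the differences inside $\gamma^{r,r+1}$. Define
$$
\varphi=d_1+\cdots+d_{r-1}-d_0+18\Delta-3ef\sum_kw_k\delta_k.
$$
Its coefficients are integers of size $O(r^4)$.

\bigskip\noindent{\bf The lower bound.}
Let $\rho$ realize $(\alpha,\beta,\gamma)$. After a local unitary change of basis, the partial traces preserve the spaces $A_k$ and have spectrum $\lambda^k$ on $A_k$. Set $y_k=1-2^{k-r}$ for $1\leq k\leq r$, and $y_0=y_{r+1}=0$. Given lines $\ell_k\subset A_k$ with orthogonal projections $\pi_k$, let $Y_k=y_k(3\pi_k-1)$; these operators are traceless. Let $W$ and $Y$ act on $A_i\otimes A_j$ as $w_i+w_j$ and $Y_i\otimes1+1\otimes Y_j$ respectively. Then $\|Y\|\leq4$. Put $X=6efW+Y$. Computing with the partial traces, we get
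\begin{equation}\label{eq:lower}
\tr(\rho X)\geq6ef\sum_kw_k|\lambda^k|-2\sum_{k=1}^r(\lambda^k_1-\lambda^k_3).
\end{equation}

Let $\omega_p$ be the wedge of orthonormal eigenvectors of $\rho$ for $\gamma_1,\dots,\gamma_p$. Operators act on exterior powers as derivations, so that
\begin{equation}\label{eq:abel}
\tr(\rho X)=\sum_{p=1}^{ef}(\gamma_p-\gamma_{p+1})\langle\omega_p,X\omega_p\rangle,\qquad\gamma_{ef+1}=0.
\end{equation}
Suppose that $p$ is the $p'$-th position of a block $b$. Let $W_p$ be the largest eigenvalue of $W$ on the $p$-th exterior power. Its eigenspace is the tensor product of $\bigwedge^{p'}b$ with the determinants of the earlier blocks. The component of $\omega_p$ in this eigenspace is given by a vector $\omega'_p\in\bigwedge^{p'}b$, which is decomposable or zero and does not depend on the lines. On the other eigenspaces of $W$, we have $X\leq6ef(W_p-1)+4p\leq6efW_p-2$.

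We now choose the lines. Let $\ell_0=A_0$ and $\ell_{r+1}=A_{r+1}$. For $0\leq k<r$, let $p$ be the second position of the block $A_k\otimes A_{k+1}$. Given $\ell_k$, choose $\ell_{k+1}$ so that $\ell_k\otimes\ell_{k+1}$ is orthogonal to the plane of $\omega'_p$ (any line will do if $\omega'_p=0$). This imposes two linear conditions in dimension three, so it is possible. On the orthogonal of $\ell_k\otimes\ell_{k+1}$ in this block, the largest eigenvalue of $Y$ is $2y_k-y_{k+1}$. This number equals $1$ if $k\geq1$, and $2^{1-r}-1$ if $k=0$.

It follows that $\langle\omega_p,X\omega_p\rangle-6efW_p$ is at most
\begin{itemize}
\item $2(2y_k-y_{k+1})$ if $p$ is the position defining $d_k$;
\item $0$ if $p$ ends a block or lies in the block $A_r\otimes A_{r+1}$;
\item $36$ in the other cases.
\end{itemize}
Moreover, $\sum_p(\gamma_p-\gamma_{p+1})W_p$ is the sum over the blocks of $(w_i+w_j)|\gamma^{i,j}|$. Comparing \eqref{eq:lower} and \eqref{eq:abel}, we obtain
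$$
6ef\sum_kw_k\delta_k\leq2(2^{1-r}-1)d_0+2(d_1+\cdots+d_{r-1})+36\Delta.
$$
Hence $\varphi\geq-2^{1-r}d_0\geq-2^{1-r}|\gamma|$.

\bigskip\noindent{\bf The counterexample.}
Write $u_1,u_2,\dots$ for an orthonormal basis of any of the $A_k$. For $0\leq k<r$, let $\rho_k$ be $2^{r-1-k}$ times the projection onto the plane of $A_k\otimes A_{k+1}$ spanned by $u_1\otimes u_2$ and $u_1\otimes u_3$. Let $\rho_r$ be the projection onto $u_1\otimes u_1\in A_r\otimes A_{r+1}$. For $1\leq k\leq r$, the partial trace of $\rho_0+\cdots+\rho_r$ is the scalar $2^{r-k}$ on $A_k$.

Consider $\rho=\rho_0+\cdots+\rho_r+cW+c'$. Choose the integer $c$ so large that the eigenvalues of $\rho$ and of its partial traces decrease from each block to the next, and then the integer $c'$ so large that $\rho$ is positive. The three spectra form a triple of partitions with $\Delta=0$, $\delta_k=0$ and $d_k=2^{r-1-k}$. There $\varphi=-1$. So $\varphi$ is negative on a multiple of this triple that belongs to $\Kron(e,f,ef)$.

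Finally, $\varphi$ is negative on some extremal ray. At a nonzero lattice point of this ray, $-1\geq\varphi\geq-2^{1-r}|\gamma|$.
\hfill$\square$

\end{document}
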